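\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fqb}{\overline{\F_q}}
\newcommand{\Qlb}{\overline{\Q_\ell}}
\newcommand{\Qlbp}{\overline{\Q_{\ell'}}}

\begin{document}
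\title{Descent of companions to smooth Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from Drinfeld's theorem for smooth schemes, Zheng showed that lisse
$\ell$-adic sheaves on a smooth Artin stack over a finite field have
$\ell'$-companions. We give a short proof, in which a companion is descended
along one smooth chart with geometrically connected generic fiber. Apart
from the case of schemes, the only arithmetic input is Chebotarev's density
theorem. The diagonal of the stack need not be separated.
\end{abstract}

\section*{Introduction}

Fix a finite field $\F_q$. The letters $\ell$ and $\ell'$ stand for primes
invertible in $\F_q$, possibly equal. A conjecture of Deligne
\cite[Conjecture 1.2.10]{WeilII} predicts that the Frobenius traces of a
lisse $\ell$-adic sheaf on a normal variety over $\F_q$ are also those of a
lisse $\ell'$-adic sheaf. For smooth varieties this is a theorem of Drinfeld
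\cite{Dr}, which Zheng \cite[Theorem 0.2]{Zheng} carried over to smooth
Artin stacks. We show here that the passage from schemes to stacks is a
matter of smooth descent.

Let $\cF$ be a Weil $\Qlb$-sheaf on an Artin stack $X$ of finite
presentation over $\F_q$. Each $x\in X(\F_{q^n})$, $n\ge 1$, gives a trace of
geometric Frobenius $\tr(\Fr_x,\cF_{\bar x})$, and these traces generate a
field $E(\cF)\subseteq\Qlb$. Let $L$ be an algebraic extension of
$\Q_{\ell'}$, and let $\sigma$ be an embedding into $L$ of a field containing
$E(\cF)$. No continuity is required of $\sigma$. A \emph{$\sigma$-companion}
of $\cF$ is a Weil $L$-sheaf $\cF'$ on $X$ satisfying
\[
\tr(\Fr_x,\cF'_{\bar x})=\sigma\,\tr(\Fr_x,\cF_{\bar x})
\qquad\text{for all $n\ge 1$ and $x\in X(\F_{q^n})$.}
\]

\begin{theorem}\label{t.main}
Let $\cF$ be a lisse Weil $\Qlb$-sheaf on a smooth Artin stack $X$ of finite
presentation over $\F_q$. There is a finite extension $E\subseteq\Qlb$ of
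$E(\cF)$ such that $\cF$ has a lisse $\sigma$-companion for every $\ell'$,
every algebraic extension $L$ of $\Q_{\ell'}$, and every embedding
$\sigma\colon E\to L$. In particular:
\begin{enumerate}
\item $\cF$ has a lisse $\sigma$-companion for every embedding
    $\sigma\colon E(\cF)\to\Qlbp$.
\item If $E(\cF)$ is a number field, then so is $E$, and for each finite
    place $\lambda'\nmid q$ of $E$, the sheaf $\cF$ has a lisse companion
    with respect to the embedding of $E$ into its completion
    $E_{\lambda'}$.
\end{enumerate}
\end{theorem}

Assertion (1) follows from the first one by extending $\sigma$ to $E$. For
$X$ of separated diagonal, (1) and (2) together are Zheng's theorem. The case
of schemes is the work of L.~Lafforgue \cite{Lafforgue}, Chin \cite{Chin},
Deligne \cite{Deligne}, and Drinfeld \cite{Dr}. Like Zheng, we take it as
known (Theorem \ref{t.Dr}). Shi \cite{Shi} has since obtained companions with
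values in reductive groups on smooth stacks, using Zheng's theorem as an
input.

The argument also yields the following result \cite[Theorem 3.1]{Zheng},
which for schemes is due to Deligne \cite{Deligne}.

\begin{cor}\label{c.traces}
For every constructible Weil $\Qlb$-sheaf $\cF$ on an Artin stack of finite
presentation over $\F_q$, the field $E(\cF)$ is finitely generated over $\Q$.
\end{cor}

The proof in \cite{Zheng} is a d\'evissage. After shrinking, it passes from
Artin stacks to Deligne--Mumford stacks by results of Behrend, then to
quotients by finite groups, and then to schemes. To justify the shrinking,
companions have to be extended from dense open substacks. This uses the
purity of simple lisse sheaves, the geometric semisimplicity of pure sheaves,
and a consequence of Gabber's theorem on independence of $\ell$ (or,
alternatively, Hilbert irreducibility and a theorem of Deligne on curves).

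Our proof needs neither the d\'evissage nor the extension step. For $X$
connected, we take a smooth morphism $f\colon Y\to X$ from an affine scheme
with geometrically connected generic fiber, and a semisimple companion $\cG'$
of $f^*\cF$. If $Z\to X$ is any other chart, then $\cF|_Z$ also has a
semisimple companion, and by Chebotarev's theorem the two agree on
$Y\times_XZ$. Thus $\cG'$ descends along $f$ locally on $X$. Since pullback
along $f$ is fully faithful, even after smooth base change, it descends
globally. Although $f$ need not be surjective, the result is lisse on all of
$X$ and is a companion on every chart.

Two of these ingredients appear in \cite{Zheng}. Comparison with Drinfeld's
companion on a chart is used there to show that a direct image from an open
substack is lisse \cite[Proposition 4.1]{Zheng}. Charts with connected fibers
are considered in \cite[Remark 1.14 (1)]{Zheng} as a route to the results on
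Frobenius eigenvalues, but are set aside for companions and traces. The
charts themselves go back to Knutson \cite{Knutson} and to Laumon and
Moret-Bailly \cite[Chapitre 6]{LMB}. What we add is the descent statement,
Proposition \ref{p.descent}. No result of \cite{Zheng} is used in the proofs.

Section \ref{s.weil} collects what we need on schemes and algebraic spaces.
The charts are constructed in Section \ref{s.charts}. Theorem \ref{t.main} is
proved in Section \ref{s.comp} and Corollary \ref{c.traces} in Section
\ref{s.traces}.

From now on, schemes, algebraic spaces, and stacks are of finite presentation
over $\F_q$, and in particular quasi-separated, with the exception of
geometric points and fibers over them. ``Stack'' means Artin stack. Connected
spaces are nonempty.

\section{Weil sheaves}\label{s.weil}

This section contains two standard lemmas on lisse Weil sheaves and the
statement of the known results for schemes, from which we read off Theorem
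\ref{t.main} for affine schemes.

Let $S$ be a connected smooth algebraic space. Its Weil group $W(S)$ consists
of the elements of $\pi_1(S)$ whose image in $\Gal(\Fqb/\F_q)$ is an integral
power of Frobenius. Lisse Weil $L$-sheaves on $S$ correspond to continuous
finite-dimensional $L$-representations of $W(S)$. On a smooth stack $X$ with
a smooth presentation $U\to X$, a lisse Weil $L$-sheaf amounts to one on $U$
together with a descent datum.\footnote{This may be taken as the definition.
If one requires sheaves to have a global lattice over $\Fqb$, see Remark
\ref{r.lattice}.} For $a\in L^\times$, we write $\cF^{(a)}$ for the twist of
$\cF$ in which $\Fr_x$ is multiplied by $a^n$ for $x\in X(\F_{q^n})$.

Recall that an algebraic space has a dense open subspace which is a scheme
\cite[Tag 06NH]{SP}. Recall also that in characteristic zero a semisimple
finite-dimensional representation of a group stays semisimple after extension
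of scalars, and after restriction to a subgroup of finite index.

\begin{lemma}\label{l.pi}
Let $g\colon T\to S$ be a smooth morphism of smooth algebraic spaces, with
$S$ connected.
\begin{enumerate}
\item If $T$ is connected, then the image of $W(T)\to W(S)$ has finite
    index. Hence $g^*$ preserves semisimplicity of lisse Weil sheaves.
\item If the generic fiber of $g$ is geometrically connected, then $T$ is
    connected and $W(T)\to W(S)$ is surjective. Hence $g^*$ is fully
    faithful on lisse Weil sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
As $W(T)$ is the inverse image of $W(S)$ in $\pi_1(T)$, it is enough to treat
fundamental groups.

(1) The extension of function fields is finitely generated, so the induced
map of absolute Galois groups has open image. By normality, these groups
surject onto $\pi_1(T)$ and $\pi_1(S)$.

(2) Since $g$ is open, each connected component of $T$ meets the generic
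fiber. So $T$ is connected. For the same reason $T\times_SS'$ is connected
for every connected finite \'etale cover $S'$ of $S$, which means that
$\pi_1(T)\to\pi_1(S)$ is surjective.
\end{proof}

\begin{theorem}[Deligne, Drinfeld, L.~Lafforgue, Chin]\label{t.Dr}
Let $Z$ be a connected smooth affine scheme.
\begin{enumerate}
\item Every simple lisse Weil $\Qlb$-sheaf on $Z$ has the form $\cG^{(a)}$,
    where $a\in\Qlb^\times$ and $\cG$ is a simple lisse $\Qlb$-sheaf (that
    is, a representation of $\pi_1(Z)$) with determinant of finite order.
\item For such a $\cG$, there is a number field $E_0\subseteq\Qlb$
    containing $E(\cG)$ such that $\cG$ has a lisse companion with respect
    to $E_0\to (E_0)_{\lambda'}$ for every finite place $\lambda'\nmid q$
    of $E_0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Propositions 1.3.4 (i), 1.3.14]{WeilII}, and part (2) is
\cite[Theorem 1.1, Section 1.2]{Dr}. Part (2) remains true when $E_0$ is
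replaced by a larger number field.

\begin{cor}\label{c.scheme}
Theorem \ref{t.main} holds if $X$ is a connected smooth affine scheme. In
this case $E(\cF)$ is finitely generated over $\Q$.
\end{cor}

\begin{proof}
Write the Jordan--H\"older factors of $\cF$ as
$\cG_1^{(a_1)},\dots,\cG_m^{(a_m)}$, following Theorem \ref{t.Dr}. Choose one
field $E_0$ for all the $\cG_i$ and put $E=E_0(a_1,\dots,a_m)$. This field is
finitely generated, hence so is its subfield $E(\cF)$. Choose $n$ and $x\in
X(\F_{q^n})$. By Newton's identities, the characteristic polynomial of
$\Fr_x$ on $\cF_{\bar x}$ has coefficients in $E(\cF)$. For each $i$, one of
its roots is $a_i^n$ times a nonzero algebraic number. Thus $E$ is finite
over $E(\cF)$.

Given $\sigma\colon E\to L$, the subfield $\Q_{\ell'}\cdot\sigma(E_0)$ of $L$
is the completion of $E_0$ at a place above $\ell'$. So each $\cG_i$ has a
lisse $\sigma$-companion $\cG'_i$, and $\bigoplus_i(\cG'_i)^{(\sigma a_i)}$
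is a $\sigma$-companion of~$\cF$.
\end{proof}

\begin{lemma}[Chebotarev]\label{l.cheb}
A semisimple lisse Weil $\Qlb$-sheaf $\cH$ on a connected smooth algebraic
space $S$ is determined up to isomorphism by its Frobenius traces.
\end{lemma}

\begin{proof}
By Lemma \ref{l.pi} (2), we may replace $S$ by a dense open affine subscheme.
Fix representatives $a$ for $\Qlb^\times$ modulo $\ell$-adic units. By
Theorem \ref{t.Dr} (1), $\cH\simeq\bigoplus_a\cH_a^{(a)}$, where the $\cH_a$
are semisimple representations of $\pi_1(S)$. For $x\in S(\F_{q^n})$, the
eigenvalues of $\Fr_x$ on $\cH_a^{(a)}$ are those of its eigenvalues on $\cH$
that have $\ell$-adic absolute value $|a|^n$. So the Frobenius traces of
$\cH$ determine those of each $\cH_a$. By Chebotarev's density theorem
\cite[Theorem 7]{Serre}, they determine the character of $\cH_a$, and hence
$\cH_a$ itself.
\end{proof}

\section{Charts}\label{s.charts}

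In this section $X$ is a connected smooth stack. A \emph{chart} of $X$ is a
smooth morphism $Z\to X$, not necessarily surjective, whose source is a
connected affine scheme. We need two kinds of charts, and one construction
provides both.

The images of the charts are irreducible open subsets covering $X$, so $X$ is
irreducible. For two charts $Z_1$ and $Z_2$, the space $Z_1\times_XZ_2$ is
therefore nonempty, and by flatness its generic points lie over those of
$Z_1$ and $Z_2$. Thus the generic points of all charts map to the same point
of $X$. The \emph{generic fiber} of a morphism to $X$ is its fiber at this
point.

\begin{prop}\label{p.charts}\leavevmode
\begin{enumerate}
\item Every $x\in X(\F_{q^n})$ lifts to an $\F_{q^n}$-point of some chart.
\item Some chart $Y\to X$ has geometrically connected generic fiber.
\end{enumerate}
\end{prop}

For separated diagonal, this is contained in \cite[Th\'eor\`emes 6.3,
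6.5]{LMB}. Part (1) is also known without that hypothesis \cite[Lemma
3.1]{Balwe}; see \cite{AA} for related results. We include a proof, by a
variant of the symmetric power construction of \cite{LMB}. It uses Knutson's
theorem \cite[II Theorem 6.4]{Knutson} that a morphism from the spectrum of a
field to a quasi-separated algebraic space factors through an affine scheme
\'etale over that space.

\begin{proof}
Choose a smooth surjection $U\to X$ with $U$ an affine scheme. For $d\ge 1$,
let $C_d\subseteq\A^d$ be the open subscheme where the coordinates are
pairwise distinct, and put
\[
V_d=\bigl(\underbrace{U\times_X\dots\times_XU}_{d}\times\, C_d\bigr)/S_d,
\]
where the symmetric group acts diagonally. The action is free, because it is
free on $C_d$. So $V_d$ is an algebraic space. It is smooth over $X$, and its
fiber at a field-valued point $x$ of $X$ is $(U_x^d\times C_d)/S_d$. For $K$
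algebraically closed, a $K$-point of $V_d$ is thus given by $x\in X(K)$ and
an unordered collection of $d$ pairs $(u_i,t_i)\in U_x(K)\times K$ with the
$t_i$ distinct.

(1) Put $k=\F_{q^n}$. The nonempty algebraic space $U_x$ has a point $u$ with
values in a finite extension $k(t)$ of $k$, of degree $d$, say. The $d$
conjugates of $(u,t)$ over $k$ define a Galois-invariant $k(t)$-point of
$(U_x^d\times C_d)/S_d$, hence a $k$-point of $V_d$ above $x$. By Knutson's
theorem, this point lifts to a connected affine scheme \'etale over $V_d$.

(2) Let $\xi\colon\Spec(\Omega)\to X$ be given by an algebraic closure
$\Omega$ of the function field of a chart. This morphism is flat. Let
$D_1,\dots,D_d$ be the connected components of $U_\xi$, and put $V=V_d$ for
this value of $d$.

Call a geometric point $(x,\{(u_i,t_i)\})$ of $V$ \emph{complete} if every
connected component of $U_x$ contains one of the $u_i$. This condition is
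unaffected by isomorphisms and by extension of the algebraically closed
field, so it depends only on the underlying point of $V$. The connected
components of the smooth $\Omega$-space $V_\xi$ are the images of the
products $D_{i_1}\times\dots\times D_{i_d}\times C_d$, with $i_1\le\dots\le
i_d$. Hence the points of $V_\xi$ lying over complete points of $V$ form
exactly one component $N$, the image of $D_1\times\dots\times D_d\times C_d$.

The projection $V_\xi\to V$ is flat, so it takes generic points to generic
points. Let $y$ be the image of the generic point of $N$. Then $y$ is a
generic point of $V$, and so has a connected affine open neighborhood $Y$.
The space $Y_\xi$ is nonempty and open in $V_\xi$. Each of its generic points
lies over $y$, which is complete, and therefore belongs to $N$. Thus $Y_\xi$
is a nonempty open subspace of the irreducible space $N$, and is connected.
\end{proof}

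\begin{remark}
Let $X=BG$ for a finite group $G$ of order $d$, and let $U=\Spec(\F_q)$. Then
$Y$ is open in $C_d/G$, where $G$ acts through its regular representation. So
in this case (2) is Noether's construction of a regular Galois extension with
group $G$.
\end{remark}

\section{Companions}\label{s.comp}

We now show that semisimple companions descend along the charts of
Proposition \ref{p.charts} (2), and deduce Theorem \ref{t.main}.

\begin{prop}\label{p.descent}
Let $X$ be a connected smooth stack and let $f\colon Y\to X$ be a chart with
geometrically connected generic fiber. Let $\cF$ be a lisse Weil $\Qlb$-sheaf
on $X$, let $\sigma\colon E(\cF)\to L$ be an embedding, and let $\cG'$ be a
semisimple lisse $\sigma$-companion of $f^*\cF$. Then $\cG'\simeq f^*\cF'$
for some lisse Weil $L$-sheaf $\cF'$ on $X$, and every such $\cF'$ is a
$\sigma$-companion of $\cF$.
\end{prop}

\begin{proof}
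For an algebraic space $Z$ smooth over $X$, form the Cartesian square of
smooth morphisms
\[
\xymatrix{Y_Z\ar[r]\ar[d]_{f_Z} & Y\ar[d]^f\\ Z\ar[r] & X}
\]
and let $\cG'_Z$ be the pullback of $\cG'$ to $Y_Z$. Over each connected
component of $Z$, the generic fiber of $f_Z$ is geometrically connected. By
Lemma \ref{l.pi} (2), $f_Z^*$ is fully faithful on lisse Weil sheaves.

\emph{Step 1: descent over a chart.} Let $Z$ be a chart, so that $Y_Z$ is
connected, and let $\overline L$ be an algebraic closure of $L$. By Corollary
\ref{c.scheme}, $\cF|_Z$ has a lisse $\sigma$-companion $\cH$ with
coefficients in $\overline L$, which we may take semisimple. The sheaves
$f_Z^*\cH$ and $\cG'_Z\otimes_L\overline L$ are semisimple by Lemma
\ref{l.pi} (1), and both are $\sigma$-companions of $\cF|_{Y_Z}$. By Lemma
\ref{l.cheb}, applied with $\ell'$ in place of $\ell$, they are isomorphic.
So the kernel of the surjection $W(Y_Z)\to W(Z)$ acts trivially on $\cG'_Z$.
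In other words,
\[
\cG'_Z\simeq f_Z^*\cF'_Z
\]
for a lisse Weil $L$-sheaf $\cF'_Z$ on $Z$. By full faithfulness,
$\cF'_Z\otimes_L\overline L\simeq\cH$. Thus $\cF'_Z$ is a $\sigma$-companion
of $\cF|_Z$.

\emph{Step 2: gluing.} Let $U$ be the disjoint union of finitely many charts
covering $X$, and let $p_1,p_2$ be the projections of $R=U\times_XU$ to $U$.
Using Step 1, fix an isomorphism $\cG'_U\simeq f_U^*\cF'_U$. We have
$Y_U\times_YY_U=Y_R$, so the canonical descent datum on $\cG'_U$ for $Y_U\to
Y$ becomes an isomorphism
\[
f_R^*p_1^*\cF'_U\simeq f_R^*p_2^*\cF'_U .
\]
As $f_R^*$ is fully faithful, it comes from a unique isomorphism
$p_1^*\cF'_U\simeq p_2^*\cF'_U$. The latter satisfies the cocycle condition,
because it does so after applying the faithful functor
$f^*_{U\times_XU\times_XU}$. We obtain a lisse Weil $L$-sheaf $\cF'$ on $X$.
By construction, $f^*\cF'$ and $\cG'$ have isomorphic descent data for
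$Y_U\to Y$, so $f^*\cF'\simeq\cG'$.

\emph{Step 3: traces.} Let $\cF'$ be any lisse Weil $L$-sheaf on $X$ with
$f^*\cF'\simeq\cG'$. For every chart $Z$ we have
$f_Z^*(\cF'|_Z)\simeq\cG'_Z\simeq f_Z^*\cF'_Z$. Hence $\cF'|_Z\simeq\cF'_Z$,
which is a $\sigma$-companion of $\cF|_Z$. By Proposition \ref{p.charts} (1),
every $\F_{q^n}$-point of $X$ comes from an $\F_{q^n}$-point of a chart. So
$\cF'$ is a $\sigma$-companion of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume $X$ connected, since the compositum of fields that work for the
finitely many components works for $X$. Take $f\colon Y\to X$ as in
Proposition \ref{p.charts} (2). Let $E_Y$ be the finite extension of
$E(f^*\cF)$ that Corollary \ref{c.scheme} provides for $f^*\cF$. Since
$E(f^*\cF)\subseteq E(\cF)$, the compositum $E=E_Y\cdot E(\cF)$ is finite
over $E(\cF)$. For any $\sigma\colon E\to L$, the sheaf $f^*\cF$ has a lisse
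$\sigma$-companion. By Proposition \ref{p.descent}, its semisimplification
descends to a lisse $\sigma$-companion of $\cF$.
\end{proof}

\begin{remark}\label{r.lattice}
Lattices descend along with the sheaves in Proposition \ref{p.descent}.
Indeed, for $Z$ connected, the surjectivity of $W(Y_Z)\to W(Z)$ implies that
$f_Z$ is bijective on geometric connected components and surjective on their
fundamental groups. So a lattice in $\cG'$ over $Y\otimes\Fqb$ determines a
unique lattice in $\cF'$ over $Z\otimes\Fqb$ for every $Z$ smooth over $X$.
By uniqueness, these glue to a lattice over $X\otimes\Fqb$.
\end{remark}

\section{Frobenius traces}\label{s.traces}

The sheaf $\cF'$ of Proposition \ref{p.descent} depends on $\sigma$ only
through $\cG'$. It follows that one chart already sees the whole field of
traces.

\begin{prop}\label{p.field}
For $f\colon Y\to X$ and $\cF$ as in Proposition \ref{p.descent}, we have
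$E(\cF)=E(f^*\cF)$.
\end{prop}

\begin{proof}
Let $\cG'$ be the semisimplification of $f^*\cF$. It is a $\sigma$-companion
of $f^*\cF$ for every automorphism $\sigma$ of $\Qlb$ over $E(f^*\cF)$. Apply
Proposition \ref{p.descent} with $L=\Qlb$. There is a lisse $\cF'$ with
$f^*\cF'\simeq\cG'$, and it is a $\sigma$-companion of $\cF$ for all these
$\sigma$, including the identity. So all of them fix $E(\cF)$ pointwise.
Since $\Qlb$ is algebraically closed of characteristic zero, their common
fixed field is $E(f^*\cF)$. This gives $E(\cF)\subseteq E(f^*\cF)$, and the
other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.traces}]
As $\F_q$ is perfect, Noetherian induction gives a finite partition of the
stack into connected smooth locally closed substacks $X_i$ on which $\cF$ is
lisse. The field $E(\cF)$ is the compositum of the fields $E(\cF|_{X_i})$.
Each of them is finitely generated, by Propositions \ref{p.charts} (2) and
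\ref{p.field} and Corollary \ref{c.scheme}.
\end{proof}

\begin{thebibliography}{LMB}

\bibitem[AA]{AA} A.~Aizenbud and N.~Avni, \emph{Pointwise surjective
presentations of stacks}, arXiv:1912.11437.

\bibitem[B]{Balwe} C.~Balwe, \emph{$p$-adic and motivic measure on Artin
$n$-stacks}, arXiv:1110.3457.

\bibitem[C]{Chin} C.~Chin, \emph{Independence of $\ell$ in Lafforgue's
theorem}, Adv. Math. \textbf{180} (2003), 64--86.

\bibitem[D1]{WeilII} P.~Deligne, \emph{La conjecture de Weil. II}, Publ.
Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[D2]{Deligne} P.~Deligne, \emph{Finitude de l'extension de $\Q$
engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc.
Math. J. \textbf{12} (2012), 497--514.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On a conjecture of Deligne}, Mosc. Math.
J. \textbf{12} (2012), 515--542.

\bibitem[K]{Knutson} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in
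Math. 203, Springer, 1971.

\bibitem[L]{Lafforgue} L.~Lafforgue, \emph{Chtoucas de Drinfeld et
correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.

\bibitem[LMB]{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs
alg\'ebriques}, Ergeb. Math. Grenzgeb. (3) 39, Springer, 2000.

\bibitem[Se]{Serre} J.-P.~Serre, \emph{Zeta and $L$ functions}, in
Arithmetical Algebraic Geometry (Purdue, 1963), Harper \& Row, 1965, 82--92.

\bibitem[Sh]{Shi} M.~Shi, \emph{$G$-companions on algebraic stacks and
applications to canonical $\ell$-adic local systems on Shimura stacks},
arXiv:2511.12811.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Z]{Zheng} W.~Zheng, \emph{Companions on Artin stacks}, Math. Z.
\textbf{292} (2019), 57--81; arXiv:1512.08929.

\end{thebibliography}
\end{document}
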